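\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Om}{\Omega^{\infty}}
\newcommand{\arr}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title[Frames, bundles of spectra and $K$-theory]{Frames, bundles of spectra and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
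Let $R$ be a connective ring spectrum and $X$ a finite CW complex. Lind proved that $K(R)^0(X)$ is the Grothendieck group of bundles of finite free $R$-modules over acyclic covers of $X$. We give a short proof of this theorem, and of the classification of parametrized $R$-modules on which it rests. The classification is obtained by applying the bar construction of spaces one spectrum level at a time. We then show that the monoid of lifted bundles is represented by a plus construction, and that inverting the trivial line bundle turns it into $K(R)^0(X)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class in the topological $K$-theory of a finite complex is a formal difference of vector bundles. Lind \cite{Lind} found a parallel description for the cohomology theory represented by the algebraic $K$-theory of a ring spectrum $R$. Vector bundles are replaced by \emph{$R$-bundles}, which are parametrized $R$-module spectra in the sense of May and Sigurdsson \cite{MS}. A cocycle on $X$ is a \emph{lifted} $R$-bundle, that is, an $R$-bundle on the total space of a fibration $Y \arr X$ with acyclic fibers. Our purpose is to give a short proof of his result.

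\begin{theorem}[Lind]\label{thm:main}
For a connective ring spectrum $R$ and a finite CW complex $X$, let $\Phi_R(X)$ be the abelian monoid of equivalence classes of lifted free $R$-bundles of finite rank over $X$. There is an isomorphism of groups, natural in $X$,
\[
\Gr \Phi_R(X) \cong K(R)^0(X),
\]
where $\Gr$ denotes the Grothendieck group.
\end{theorem}

\noindent The definitions are recalled in \S\ref{sec:modules} and \S\ref{sec:K}. As in \cite{Lind}, $K(R)$ is the $K$-theory of finite free modules, so that
\begin{equation}\label{eq:plus}
\Om K(R) \simeq K_0(R) \times B\GL_\infty(R)^+,
\end{equation}
with $K_0(R)$ the Grothendieck group of finite free $\pi_0R$-modules.

Acyclic covers were used in this way by Karoubi for discrete rings \cite[Ch.~III]{Kar}, and by Baas, Dundas and Rognes for $2$-vector bundles \cite[4.10]{BDR}. For ring spectra, most of the work in \cite{Lind} goes into the following theorem, which we also prove in full. We write $\mathbf{Aut}_R M$ for the derived monoid of self-equivalences of an $R$-module $M$.

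\begin{theorem}[Lind]\label{thm:class}
For any ring spectrum $R$, any $R$-module $M$ and any CW complex $X$, pullback of a universal bundle is a bijection from $[X, B\mathbf{Aut}_R M]$ to the set of stable equivalence classes of $R$-bundles over $X$ with fiber $M$.
\end{theorem}

Lind reduces this to May's classification of principal $G$-fibrations \cite[9.2]{May}, for $G = \mathbf{Aut}_R M$, by means of a derived smash product over $\Sigma^\infty_+G$. The reduction needs model structures on parametrized $G$-spaces and on bimodules, and a theorem commuting this left derived functor with the right derived fiber functor. There is also an $\infty$-categorical route. For functors from $X$ to the $\infty$-category of $R$-modules the classification is formal, and the work lies in comparing such functors with the objects of \cite{MS}. For spectra, Ando, Blumberg and Gepner \cite[App.~B]{ABG} do this using Lurie's straightening theorem, and Lind and Malkiewich \cite{LM} give a related Quillen equivalence.

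We use none of these results. The monoid $G$ acts on each space $M(V)$ of the spectrum $M$, so we can form bar constructions level by level. The outcome is a levelwise quasifibration whose fibers are copies of $M$, and there is nothing to derive. If $P$ is the space of equivalences from $M$ to the fibers of a bundle $E$, then Theorem \ref{thm:class} is read off from the diagram
\begin{equation}\label{eq:key}
\vcenter{\xymatrix{
E \ar[d] & B(P,G,M) \ar[l] \ar[r] \ar[d] & B(*,G,M) \ar[d] \\
X & B(P,G,*) \ar[l]_-{a}^-{\simeq} \ar[r]^-{b} & BG.
}}
\end{equation}
To deduce Theorem \ref{thm:main}, we show that the monoid $\Phi_R(X)$ is representable before group completion. Inverting the trivial line bundle then gives $K(R)^0(X)$. This replaces the virtually trivial bundles, the construction of inverses and the splitting by rank in \cite[\S6]{Lind}.

The ingredients have the following sources. The bottom row of \eqref{eq:key} is the device by which May proves Stasheff's classification of fibrations \cite[\S9]{May}, and $P$ is a version of Lind's associated torsor. Bar constructions of parametrized spectra occur in \cite{LM} and in the work of Hebestreit, Sagave and Schlichtkrull \cite{HSS}, which includes a levelwise model for the universal line bundle of the sphere spectrum. Pulling back a plus construction to obtain a lifted bundle is the method of \cite{Kar, BDR, Lind}. Taking the plus construction before the telescope also appears in Nikolaus's proof of the group completion theorem, as presented in \cite[\S3]{BEH}. Our contribution is the argument showing that these space-level constructions suffice for both theorems.

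\subsection*{Outline}
In \S\ref{sec:modules} we state the foundations that we take from \cite{MS}. We study the space $P$ in \S\ref{sec:frames} and prove Theorem \ref{thm:class} in \S\ref{sec:class}, using the quasifibration property of the bar construction. In \S\ref{sec:K} we deduce Theorem \ref{thm:main}, using \eqref{eq:plus} and the standard properties of acyclic maps.

\subsection*{Conventions}
Spaces are $k$-spaces, base spaces are CW complexes, and $[X,Z]$ is the set of free homotopy classes. Spectra are orthogonal spectra. We keep the standing convention of \cite{Lind} that the spaces $R(V)$ are compactly generated and nondegenerately based. A \emph{trivial fibration} is a fibration that is a weak equivalence; the word \emph{acyclic} always refers to homology.

\section{Parametrized modules and quasifibrations}\label{sec:modules}

In this section we recall the definition of an $R$-bundle and explain how to recognize a pullback.

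A \emph{quasifibration} is a map each of whose fibers includes into the homotopy fiber by a weak equivalence. Consider a map $Z' \arr Z$ of quasifibrations covering $f \colon X' \arr X$. It is a weak equivalence on every fiber exactly when the square it forms is homotopy cartesian. This has two consequences.
\begin{itemize}
\item[(Q1)] If $f$ is a weak equivalence, then $Z' \arr Z$ is a weak equivalence if and only if it is one on every fiber.
\item[(Q2)] If $Z' \arr Z$ is a weak equivalence, both on total spaces and on every fiber, and $Z \arr X$ is surjective, then $f$ is a weak equivalence.
\end{itemize}

An \emph{$R$-module $E$ over $X$} consists of spaces $E(V) \arr X$ with sections, one for each finite dimensional inner product space $V$, and continuous fiberwise structure maps making each fiber $E_x$ an $R$-module. A \emph{level equivalence} is a map that is a weak equivalence on each total space $E(V)$. We use the following foundations \cite[6.2.5, 6.5.1, \S\S12.3--12.6, 14.1.7]{MS}.
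\begin{itemize}
\item[(M1)] Spaces over $X$ have a topological model structure, called the $qf$-model structure, whose fibrant objects are quasifibrations.
\item[(M2)] By definition, a map over $X$ is a \emph{stable equivalence} if it is a $\pi_*$-isomorphism on every fiber after its source and target are replaced by level equivalent spectra with $qf$-fibrant levels. Level equivalences are stable equivalences.
\item[(M3)] With these weak equivalences, $R$-modules over $X$ form a stable topological model category. A fibrant module has $qf$-fibrant levels, its fibers are $\Omega$-spectra, and its pullbacks are fibrant. The levels of a cofibrant module are compactly generated and their sections are Hurewicz cofibrations. Over a point this is the model structure of \cite[12.1]{MMSS}.
\end{itemize}

Call $E$ \emph{quasifibrant} if every $E(V) \arr X$ is a quasifibration. For such a module, the replacement in (M2) is a level equivalence on fibers, by (Q1). Hence:
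\begin{itemize}
\item[(M4)] A map of quasifibrant modules over $X$ is a stable equivalence if and only if it is one on every fiber.
\end{itemize}

We write $[E]$ for the stable equivalence class of $E$. The derived pullback $f^*[E]$ is the class of the pullback of a fibrant representative. The sum $[E] \vee [E']$ is the derived fiberwise wedge; by stability it is also the fiberwise product of fibrant representatives. An \emph{$R$-bundle with fiber $M$} is a module whose derived pullback to every point is $[M]$.

\begin{definition}
Let $E'$ and $E$ be quasifibrant modules over $X'$ and $X$. A \emph{bundle map} $E' \arr E$ over $f \colon X' \arr X$ is a map of modules $E' \arr f^*E$ that is a stable equivalence $E'_x \arr E_{f(x)}$ for every $x \in X'$.
\end{definition}

\begin{lemma}\label{lem:pullback}
\begin{itemize}
\item[(i)] If there is a bundle map $E' \arr E$ over $f$, then $[E'] = f^*[E]$.
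\item[(ii)] The class $f^*[E]$ depends only on the homotopy class of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A fibrant replacement $E \arr \widehat E$ is a stable equivalence on fibers by (M4). So $E' \arr f^*\widehat E$ is one as well, and (M4) applies again.

(ii) It suffices to show that a cofibrant and fibrant module $E$ over $X \times I$ has equivalent restrictions $E_0$ and $E_1$ to the two ends. Pushing $E$ forward along the projection to $X$ gives a module $\overline E$ with levels $E(V) \cup_{X \times I} X$. In the composite
\[
E_t(V) \arr E(V) \arr \overline E(V),
\]
the first map is a weak equivalence by (Q1), and the second is the pushout of a homotopy equivalence along a cofibration. Thus $E_0 \arr \overline E \longleftarrow E_1$ are level equivalences of modules over $X$.
\end{proof}

\section{The space of frames of an $R$-bundle}\label{sec:frames}

In this section and the next, we take $M$ to be cofibrant and fibrant, which is no loss of generality. The monoid $\Aut_R M$ of stable equivalences of $R$-modules $M \arr M$ is then grouplike and is a model for $\mathbf{Aut}_R M$.

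Let $E$ be a fibrant $R$-bundle over $X$ with fiber $M$. For an $R$-module $N$, let $\Map_R(N,E)$ be the space over $X$ of pairs $(x,u)$, where $u \colon N \arr E_x$ is a map of $R$-modules. It is topologized as a subspace of $X \times \prod_n \Map(N(\mathbb R^n), E(\mathbb R^n))$.

\begin{definition}
A \emph{frame} of $E$ at $x$ is a stable equivalence of $R$-modules $u \colon M \arr E_x$. The frames form a subspace $\Fr(E) \subset \Map_R(M,E)$, on which $\Aut_R M$ acts from the right by composition.
\end{definition}

\begin{lemma}\label{lem:frames}
The projection $\Fr(E) \arr X$ is a surjective quasifibration. For each frame $u$ at $x$, the map $\Aut_R M \arr \Fr(E)_x$, $g \mapsto ug$, is a weak equivalence.
\end{lemma}

\begin{proof}
The functor $\Map_R(-,E)$ takes colimits of modules to limits of spaces over $X$. The generating cofibrations of $R$-modules are the maps $R \wedge F_V S^{n-1}_+ \arr R \wedge F_V D^n_+$, where $F_V$ is left adjoint to evaluation at $V$. The functor takes these to the restriction maps of fiberwise mapping spaces
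\[
E(V)^{D^n} \arr E(V)^{S^{n-1}},
\]
which are $qf$-fibrations by (M1). Since $M$ is a retract of a cell module, $\Map_R(M,E)$ is $qf$-fibrant, and so is a quasifibration over $X$.

This property passes to any union of path components, and we claim that $\Fr(E)$ is such a union. A path $u_t$ in $\Map_R(M,E)$ covering $\omega \colon I \arr X$ is a map $I \times M \arr \omega^*E$ over $I$. Stable equivalences between $\Omega$-spectra are the same as level equivalences, and each inclusion $E_{\omega(t)}(V) \arr \omega^*E(V)$ is a weak equivalence by (Q1). So $u_t$ is a frame if and only if $I \times M(V) \arr \omega^*E(V)$ is a weak equivalence for all $V$. This condition does not involve $t$, which proves the claim.

Finally, $M$ is cofibrant and $E_x$ is fibrant and equivalent to $M$, so a frame $u$ exists at each $x$. Any frame induces a weak equivalence $\Map_R(M,M) \arr \Map_R(M,E_x)$. Since $ug$ is a stable equivalence exactly when $g$ is, this restricts to the asserted weak equivalence.
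\end{proof}

\section{The bar construction and the classification theorem}\label{sec:class}

We now construct diagram \eqref{eq:key} and prove Theorem \ref{thm:class}. At the end of the section we check that the classification respects sums.

For a topological monoid $G$, a right $G$-space $P$ and a left $G$-space $F$, the bar construction $B(P,G,F)$ is the realization of $[n] \mapsto P \times G^n \times F$. It preserves products, and the action map $B(P,G,G) \arr P$ is a homotopy equivalence. If $G$ is grouplike with nondegenerate unit, then the projections
\begin{equation}\label{eq:bar}
B(P,G,F) \arr B(P,G,*) \qquad\text{and}\qquad B(P,G,*) \arr BG = B(*,G,*)
\end{equation}
are quasifibrations with fibers $F$ and $P$, respectively \cite[7.4--7.6]{May}.

Given a fibrant $R$-bundle $E$ over $X$ with fiber $M$, we put
\[
G = G_M = \lvert \Sing \Aut_R M \rvert, \qquad P = P(E) = \lvert \Sing \Fr(E) \rvert.
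\]
These map to $\Aut_R M$ and $\Fr(E)$ by weak equivalences that respect the products and actions. We pass to singular complexes so that the unit of $G$ is nondegenerate and $B(P,G,*)$ and $BG$ are CW complexes. The space $BG$ is our model for $B\mathbf{Aut}_R M$.

\begin{construction}\label{con:bar}
Define an $R$-module $B(P,G,M)$ over $B(P,G,*)$ by
\[
B(P,G,M)(V) = B(P,G,M(V)).
\]
The basepoint of $M(V)$ gives the section. The structure maps are induced by those of $M$, since $G$ acts by module maps and realization commutes with products. This module is quasifibrant by \eqref{eq:bar}, and each of its fibers is a copy of $M$. The same applies to $B(*,G,M)$ over $BG$. The \emph{universal bundle} $U = U_M$ is a fibrant replacement of $B(*,G,M)$; it has fiber $M$ by (M4).

The right square of \eqref{eq:key} is induced by $P \arr *$, and its top map is an isomorphism on fibers. In the left square, $a$ is induced by the $G$-invariant projection $P \arr X$, and the top map is given on $n$-simplices by evaluation:
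\[
(u, g_1, \dots, g_n, m) \longmapsto u g_1 \cdots g_n (m).
\]
On each fiber this map is a frame, namely $ug_1 \cdots g_n$. Thus both top maps in \eqref{eq:key} are bundle maps.
\end{construction}

\begin{lemma}\label{lem:ab}
The map $a \colon B(P,G,*) \arr X$ is a homotopy equivalence. When $E = U$, so is $b \colon B(P,G,*) \arr BG$.
\end{lemma}

\begin{proof}
The weak equivalence $B(P,G,G) \arr P \arr \Fr(E)$ is a map of quasifibrations covering $a$. On each fiber it has the form $g \mapsto ug$ for a frame $u$. By Lemma \ref{lem:frames} and (Q2), $a$ is a weak equivalence.

The composite $B(*,G,G) \times M \arr B(*,G,M) \arr U$ is adjoint to a map of quasifibrations $B(*,G,G) \arr \Fr(U)$ over $BG$. On each fiber this again has the form $g \mapsto ug$, so it is a weak equivalence by Lemma \ref{lem:frames} and (Q1). Since $B(*,G,G)$ is contractible, so is $P(U)$. Hence for $E = U$ the map $b$ is a quasifibration with contractible fibers. Whitehead's theorem completes the proof.
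\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
For a fibrant bundle $E$ with fiber $M$, put
\[
c(E) = b \circ a^{-1} \in [X,BG].
\]
Lemma \ref{lem:pullback}, applied to \eqref{eq:key}, gives $a^*[E] = [B(P,G,M)] = b^*[U]$ and therefore $[E] = c(E)^*[U]$. So $f \mapsto f^*[U]$ is surjective.

A bundle map $E' \arr E$ of fibrant bundles over $f$ induces a $G$-map $P(E') \arr P(E)$ covering $f$, whence $c(E') = c(E) \circ f$. Equivalent fibrant modules are joined by stable equivalences of fibrant modules, so $c(E)$ depends only on $[E]$. Moreover $c(f^*U) = c(U) \circ f$, and $c(U)$ is a homotopy equivalence by Lemma \ref{lem:ab}. So $f \mapsto f^*[U]$ is injective, and $c$ is its inverse.
\end{proof}

We turn to sums. The block sum of $g \in \Aut_R M$ and $g' \in \Aut_R M'$ is the self-equivalence $g \times g'$ of $M \times M' \simeq M \vee M'$. As the product need not be cofibrant, we spell out the induced map of classifying spaces. Choose a trivial fibration $j \colon N \arr M \times M'$ with $N$ cofibrant. Consider the monoid of triples of self-equivalences $(h,g,g')$ of $N$, $M$, $M'$ with $jh = (g \times g')j$. Its projection to $\Aut_R M \times \Aut_R M'$ is a pullback of the trivial fibration $\Map_R(N,N) \arr \Map_R(N, M \times M')$. Writing $H$ for the realization of its singular complex, the block sum map $\oplus$ is
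\begin{equation}\label{eq:block}
BG_M \times BG_{M'} \overset{\simeq}{\longleftarrow} BH \arr BG_N.
\end{equation}
Any two cofibrant and fibrant models of a module receive trivial fibrations from a third, and the case $M' = *$ of \eqref{eq:block} is the identification of their classifying spaces.

\begin{lemma}\label{lem:sum}
If $E$ and $E'$ are bundles over $X$ with fibers $M$ and $M'$, then $c(E \vee E') = c(E) \oplus c(E')$.
\end{lemma}

\begin{proof}
The maps \eqref{eq:block} are covered by bundle maps
\[
B(*,G_M,M) \times B(*,G_{M'},M') \longleftarrow B(*,H,N) \arr B(*,G_N,N),
\]
given on fibers by $j$ and the identity. By Lemma \ref{lem:pullback}, $\oplus$ pulls $[U_N]$ back to the external sum $[U_M \times U_{M'}]$. The case $M' = *$ shows that a change of model preserves the universal bundle. Now pull back along $(c(E), c(E'))$.
\end{proof}

\section{Lifted bundles and the plus construction}\label{sec:K}

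In this section we identify the monoid $\Phi_R(X)$ and prove Theorem \ref{thm:main}.

An $R$-bundle is \emph{free of finite rank} if each derived fiber is equivalent to $R^{\vee n}$ for some $n \geq 0$. Choose one cofibrant and fibrant module $M$ in each equivalence class of modules $R^{\vee n}$, and put
\[
\cB = \coprod_M BG_M.
\]
This is $\coprod_n B\GL_n(R)$ if $\pi_0R$ has invariant basis number, which we do not assume. The class of the fiber of a bundle is constant on path components by Lemma \ref{lem:pullback}(ii). So Theorem \ref{thm:class}, applied to each component of a CW complex $Y$, shows that $c$ is a bijection from classes of free bundles of finite rank over $Y$ to $[Y,\cB]$. It is additive by Lemma \ref{lem:sum}.

A map is \emph{acyclic} if its homotopy fibers have the integral homology of a point. A space is \emph{hypoabelian} if none of its fundamental groups has a nontrivial perfect subgroup. We use three classical facts about CW complexes; see \cite[\S\S1--3]{HH}.
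\begin{itemize}
\item[(A1)] A map is acyclic if and only if it induces an isomorphism on homology for every local coefficient system on its target.
\item[(A2)] If $p \colon Y \arr X$ is acyclic and $Z$ is hypoabelian, then $p^* \colon [X,Z] \arr [Y,Z]$ is a bijection.
\item[(A3)] Every $Z$ has an acyclic inclusion $q \colon Z \arr Z^+$ into a hypoabelian CW complex. On each component, this is the plus construction for the maximal perfect subgroup of $\pi_1$.
\end{itemize}

\begin{definition}[{\cite[\S6]{Lind}}]
A \emph{lifted free $R$-bundle of finite rank} over $X$, or \emph{lifted bundle} for short, is a triple $(E,Y,p)$. Here $p \colon Y \arr X$ is a Serre fibration of CW complexes with acyclic fibers, and $E$ is a free $R$-bundle of finite rank over $Y$. Equivalence of lifted bundles is generated by setting $(E,Y,p) \sim (E',Y',p')$ whenever $[E] = f^*[E']$ for a map $f \colon Y \arr Y'$ over $X$. The classes form an abelian monoid $\Phi_R(X)$: to add two lifted bundles, pull both back to $Y \times_X Y'$ and take their sum there.
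\end{definition}

A fiber product need not be a CW complex. In forming sums and pullbacks of lifted bundles, we therefore replace it by a \emph{CW resolution}, meaning a trivial Serre fibration onto it from a CW complex. Maps out of CW complexes lift to any resolution, so the choice does not affect the class in $\Phi_R(X)$.

Every space $Z$ has such a resolution. Apply the small object argument for the maps $D^n \arr D^n \times I$ to a CW approximation of $Z$, with one precaution. Before attaching a cylinder, precompose its lifting problem with a retraction $D^N \arr D^n$, where $N \geq n$ is so large that $D^n$ lands in the $(N-1)$-skeleton. Attaching $D^N \times I$ still solves the lifting problem, and it adds cells of dimensions $N$ and $N+1$ along lower skeleta.

\begin{proposition}\label{prop:rep}
For any ring spectrum $R$ and any CW complex $X$, there is a natural bijection
\[
\kappa \colon \Phi_R(X) \arr [X, \cB^+].
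\]
It sends $(E,Y,p)$ to the unique class $g$ with $g \circ p \simeq q \circ c(E)$.
\end{proposition}

\begin{proof}
The class $g$ exists and is unique by (A2). Uniqueness and the naturality of $c$ show that $\kappa$ respects the equivalence relation and is natural in $X$.

Fix a map $g \colon X \arr \cB^+$. Let $Z_g$ be the space of triples $(x,\omega,z)$ with $x \in X$, $z \in \cB$ and $\omega$ a path from $g(x)$ to $q(z)$. The projection $Z_g \arr X$ is a fibration whose fibers are homotopy fibers of $q$, hence acyclic. Take a CW resolution $Y_g \arr Z_g$, and let $E_g$ be the bundle classified by $Y_g \arr Z_g \arr \cB$. This is a lifted bundle that $\kappa$ sends to $g$.

Suppose that $\kappa$ also sends $(E,Y,p)$ to $g$. A homotopy $g \circ p \simeq q \circ c(E)$ defines a map $Y \arr Z_g$ over $X$, which lifts to $f \colon Y \arr Y_g$. Then $f^*[E_g]$ and $[E]$ have the same classifying map, so the two lifted bundles are equivalent.
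\end{proof}

From now on $R$ is connective. The space $\Om K(R)$, which we take to be a CW complex, is the group completion of $\cB$ under block sum. In particular there is an H-map $\gamma \colon \cB \arr \Om K(R)$. Let $s \colon \cB \arr \cB$ be block sum with $R$, and write $1 \in K_0(R)$ for the class of $R$. The telescope $\Tel(\cB,s)$ of $\cB \xrightarrow{s} \cB \xrightarrow{s} \cdots$ is equivalent to $K_0(R) \times B\GL_\infty(R)$. The precise content of \eqref{eq:plus} is that there is an acyclic map
\begin{equation}\label{eq:gc}
\Tel(\cB,s) \arr \Om K(R)
\end{equation}
whose restriction to the $k$th copy of $\cB$ is homotopic to $\gamma - k$. This is the group completion theorem \cite{McS}; see \cite[3.2]{BEH} for this formulation and \cite[VI.7]{EKMM} for the comparison with other definitions of $K(R)$.

The space $\Om K(R)$ has abelian fundamental groups. So (A2) gives maps
\[
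\gamma^+ \colon \cB^+ \arr \Om K(R), \qquad s^+ \colon \cB^+ \arr \cB^+
\]
with $\gamma^+ q \simeq \gamma$ and $s^+ q \simeq qs$. Since $q$ is a cofibration, we may arrange that $s^+q = qs$.

\begin{lemma}\label{lem:tel}
There is a homotopy equivalence $\Tel(\cB^+,s^+) \arr \Om K(R)$ whose restriction to the $k$th copy of $\cB^+$ is homotopic to $\gamma^+ - k$.
\end{lemma}

\begin{proof}
The fundamental groups of $\cB$ are the groups $\GL_n(A)$, for $A = (\pi_0R)^{\mathrm{op}}$, and $s$ induces stabilization of matrices. By Whitehead's lemma \cite[\S3]{Mil}, a commutator in $\GL_n(A)$ lies in the elementary subgroup $E_N(A)$ for large $N$, and $E_N(A)$ is perfect for $N \geq 3$. The map $q$ is surjective on fundamental groups and kills their perfect subgroups. Hence every commutator in a fundamental group of $\cB^+$ is killed by an iterate of $s^+$, and $\Tel(\cB^+,s^+)$ has abelian fundamental groups.

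The map $\Tel(\cB,s) \arr \Tel(\cB^+,s^+)$ is acyclic by (A1), because homology commutes with telescopes. This map and \eqref{eq:gc} are acyclic maps with the same source and with hypoabelian targets. By (A2), they differ by a homotopy equivalence of the targets. Its restriction to the $k$th copy of $\cB^+$ agrees with $\gamma^+ - k$ after composition with $q$, and so is homotopic to $\gamma^+ - k$, again by (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the natural map
\[
\theta = \gamma^+_* \circ \kappa \colon \Phi_R(X) \arr K(R)^0(X).
\]
By (A2), it is characterized by the equation $p^*\theta(E,Y,p) = \gamma \circ c(E)$ in $K(R)^0(Y)$. Any two lifted bundles and their sum are represented over a common $Y$, and both $c$ and $\gamma$ are additive. So $\theta$ is a homomorphism.

Let $\varepsilon \in \Phi_R(X)$ be the class of the trivial bundle with fiber $R$ on $X$ itself, so that $\theta(\varepsilon) = 1$. Since $c(E \vee R) = s \circ c(E)$ and $qs = s^+q$, the bijection $\kappa$ carries addition of $\varepsilon$ to composition with $s^+$. The monoid obtained from $\Phi_R(X)$ by inverting $\varepsilon$ is therefore
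\begin{align*}
\Phi_R(X)[-\varepsilon]
&= \colim \bigl( \Phi_R(X) \xrightarrow{+\varepsilon} \Phi_R(X) \xrightarrow{+\varepsilon} \cdots \bigr) \\
&\cong \colim \bigl( [X,\cB^+] \xrightarrow{s^+} [X,\cB^+] \xrightarrow{s^+} \cdots \bigr) \\
&\cong [X, \Tel(\cB^+,s^+)] \\
&\cong K(R)^0(X).
\end{align*}
The three bijections come from Proposition \ref{prop:rep}, the finiteness of $X$, and Lemma \ref{lem:tel}. Their composite sends $\xi - k\varepsilon$ to $\theta(\xi) - k$, so it is an isomorphism of monoids. In particular $\Phi_R(X)[-\varepsilon]$ is a group. Every homomorphism from $\Phi_R(X)$ to an abelian group extends uniquely over it, so it is $\Gr \Phi_R(X)$. Thus $\theta$ induces a natural isomorphism $\Gr \Phi_R(X) \cong K(R)^0(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} M.~Ando, A.~J. Blumberg and D.~Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

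\bibitem{BDR} N.~A. Baas, B.~I. Dundas and J.~Rognes, \emph{Two-vector bundles and forms of elliptic cohomology}, Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308, Cambridge Univ. Press, 2004, 18--45.

\bibitem{BEH} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo and M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~9.

\bibitem{EKMM} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{HH} J.-C. Hausmann and D.~Husemoller, \emph{Acyclic maps}, Enseign. Math. (2) \textbf{25} (1979), 53--75.

\bibitem{HSS} F.~Hebestreit, S.~Sagave and C.~Schlichtkrull, \emph{Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces}, Forum Math. Sigma \textbf{8} (2020), e16.

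\bibitem{Kar} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem{Lind} J.~A. Lind, \emph{Bundles of spectra and algebraic $K$-theory}, Pacific J. Math. \textbf{285} (2016), 427--452; arXiv:1304.5676.

\bibitem{LM} J.~A. Lind and C.~Malkiewich, \emph{The Morita equivalence between parametrized spectra and module spectra}, New directions in homotopy theory, Contemp. Math. 707, Amer. Math. Soc., 2018, 45--66.

\bibitem{MMSS} M.~A. Mandell, J.~P. May, S.~Schwede and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. (3) \textbf{82} (2001), 441--512.

\bibitem{May} J.~P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~155.

\bibitem{MS} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{McS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

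\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
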